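\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\desc}{\operatorname{desc}}
\newcommand{\anc}{\operatorname{anc}}

\begin{document}

\title{Connected-homogeneous digraphs without structure trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and M\"oller described the locally-finite connected-homogeneous
digraphs with more than one end. Those containing a triangle are trees of
directed triangles, and those with two ends are chains of complete
bipartite digraphs. The triangle-free ones are highly arc-transitive, have
reachability digraphs of four possible kinds, and have trees as descendant
sets when there are more than two ends. We give a short, self-contained
proof of these results. An elementary fact about minimum cuts in
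edge-transitive graphs takes the place of the theory of structure trees,
and no classification of homogeneous structures is used.
\end{abstract}

\maketitle

\section{Introduction}

Our digraphs have no loops and no pairs of opposite arcs. A digraph is
\emph{homogeneous} when every isomorphism between two of its finite induced
subdigraphs is the restriction of an automorphism. It is
\emph{connected-homogeneous}, or \emph{$C$-homogeneous}, when this is
required only of connected subdigraphs. The second notion was first studied
for undirected graphs, where the classification is due to Gardiner
\cite{Gardiner} and Enomoto \cite{Enomoto} in the locally-finite case and
to Gray and Macpherson \cite{GMac} in the countable case.

Gray and M\"oller \cite{GM} took up the directed problem for locally-finite
digraphs with more than one end. Their main result has three parts: a
structure theorem in the triangle-free case, a classification in the
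two-ended case, and a classification when there is a triangle
\cite[Theorems 4.1, 6.2 and 7.1]{GM}. The proof is built on Dunwoody's
theorem on nested cuts \cite{Dunwoody} and the resulting structure tree. It
also uses a lemma of Seifter \cite{Seifter}, a theorem of Cameron, Praeger
and Wormald on homomorphisms onto the directed line \cite{CPW}, and the
classifications of homogeneous bipartite graphs \cite{GGK} and homogeneous
tournaments \cite{Lachlan}.

Hamann and Hundertmark \cite{HH} gave a second proof, in the course of
listing all the examples with more than one end and arbitrary degrees. They
work with the structure trees for vertex cuts of Dunwoody and Kr\"on
\cite{DK}, and use the same two classifications. Hamann later dealt with
the remaining locally-finite digraphs \cite{Hamann1} and the remaining
countable ones \cite{Hamann2}, building on these results.

Here we prove all three theorems of Gray and M\"oller from first
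principles. The starting point is that the cuts need not be nested. In an
edge-transitive graph, the family of \emph{all} minimum cuts divides the
neighbours of each vertex into at least two classes, called gates, and a
walk that never leaves a vertex by the gate through which it arrived is a
geodesic. If there is a triangle, the gates are cliques and a parity
argument finishes the classification. If there is none, directed walks are
geodesics, and the structure theorem follows from this by examining short
paths and shortest cycles.

Section~2 contains definitions and the standard facts about cuts, with
proofs. The result on gates is in Section~3. Sections~4, 5 and~6 treat the
triangle-free case, the two-ended case and the case with triangles; the
three theorems of Gray and M\"oller are Theorems~\ref{main}, \ref{twoends}
and~\ref{triangles}. We do not revisit the further examples of
\cite[Section~5]{GM} or the auxiliary results on primitive local actions in
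\cite[Section~3]{GM}, since the three theorems do not need them.

\section{Preliminaries: ends, cuts, reachability and descendants}

We write $x\to y$ for an arc with \emph{tail} $x$ and \emph{head} $y$. The
sets of out- and in-neighbours of $v$ in a digraph $D$ are $D^+(v)$ and
$D^-(v)$. Walks, paths, cycles, distance and connectedness refer to the
underlying graph unless they are called directed. A \emph{$k$-arc} is a
directed walk of length $k$, and $D$ is \emph{highly arc-transitive} if its
automorphism group is transitive on $k$-arcs for every $k$. A
\emph{geodesic} is a walk whose length is the distance between its first
and last vertices. In particular, a geodesic is an induced path.

A connected $C$-homogeneous digraph with more than one vertex is vertex-
and arc-transitive, so it has constant positive out- and in-degrees $d^+$
and $d^-$. The word ``dually'' refers to reversing all arcs. We often use
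the following instance of the definition.

\begin{lem}\label{exchange}
Let $H$ be a finite connected set of vertices of a $C$-homogeneous digraph.
Suppose that $x,y\notin H$ have the same in-neighbours in $H$ and the same
out-neighbours in $H$, and that they have a neighbour in $H$. Then some
automorphism fixes $H$ pointwise and maps $x$ to $y$.
\end{lem}

\begin{proof}
Extend the evident isomorphism from $H\cup\{x\}$ to $H\cup\{y\}$.
\end{proof}

\subsection*{Ends and cuts}

A \emph{ray} is a one-way infinite path. Two rays belong to the same
\emph{end} if, whenever finitely many vertices are deleted, they eventually
lie in the same component. Let $\Gamma$ be a connected locally-finite graph
with more than one end. For a set $A$ of vertices, $A^*$ is its complement
and $\delta A$ is the set of edges between $A$ and $A^*$. We say that these
edges \emph{cross} $A$. The hypothesis on ends provides a set $A$ with $A$
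and $A^*$ infinite and $\delta A$ finite. Let $\kappa$ be the least value
of $|\delta A|$ for such sets. In this paper a \emph{cut} is always a set
$A$ with $A$ and $A^*$ infinite and $|\delta A|=\kappa$. The complement of
a cut is a cut.

The next lemma is well known. Part (ii) and the idea of its proof are due
to Thomassen and Woess \cite[Proposition~4.1]{TW}, and part (iii) is the
usual submodularity argument; compare \cite[Section~2]{Kron}.

\begin{lem}\label{cuts}
\begin{enumerate}[(i)]
\item Every cut is connected.
\item Each edge crosses only finitely many cuts.
\item If $A$ and $B$ are cuts, then $A\cap B$ or $A\cap B^*$ is a cut. If
some edge joins $A\cap B$ to $A^*\cap B^*$, then $A\cap B$ is a cut.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each component of a cut $A$ contributes an edge to $\delta A$. So there
are finitely many components, and one of them, $K$, is infinite. Since
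$\delta K\subseteq\delta A$, the minimality of $\kappa$ gives
$\delta K=\delta A$, and so $K=A$.

(ii) Suppose that an edge $xy$ crosses infinitely many cuts. Choose a
maximal set $F$ of edges that contains $xy$ and lies in $\delta A$ for
infinitely many cuts $A$; this is possible since $|F|\le\kappa$. As
$\delta A$ determines $\{A,A^*\}$, the set $F$ is properly contained in
some such $\delta A$, so $\Gamma-F$ is connected by (i). A fixed path from
$x$ to $y$ in $\Gamma-F$ crosses each of these cuts. Hence one of its edges
crosses infinitely many of them, contrary to the choice of $F$.

(iii) If $e$ is the number of edges between $A\cap B^*$ and $A^*\cap B$,
then
\[
|\delta(A\cap B)|+|\delta(A^*\cap B^*)|+2e=|\delta A|+|\delta B|=2\kappa .
\]
If $A\cap B$ and $A^*\cap B^*$ are both infinite, the first two terms are
at least $\kappa$, so $A\cap B$ is a cut and $e=0$. Otherwise $A\cap B^*$
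and $A^*\cap B$ are both infinite. The same argument for $A$ and $B^*$ then
shows that $A\cap B^*$ is a cut and that no edge joins $A\cap B$ to
$A^*\cap B^*$.
\end{proof}

\subsection*{Reachability and descendants}

The \emph{reachability relation} $\mathcal A$ of \cite{CPW} is the smallest
equivalence relation on arcs under which any two arcs with a common tail or
a common head are equivalent. A class, together with the vertices on its
arcs, is a \emph{reachability digraph}. It is \emph{bipartite} if no vertex
is both a head and a tail in it, and we then identify it with its
underlying bipartite graph. In an arc-transitive digraph $D$ the
reachability digraphs have a common isomorphism type $\Delta(D)$.

The vertices that can be reached from $u$ by a directed walk, including
$u$, induce the subdigraph $\desc(u)$. The dual notion is $\anc(u)$.

\section{Edge-transitive graphs and $2$-arc-transitive digraphs}

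Let $\Gamma$ be a connected, locally-finite, edge-transitive graph with
more than one end. By Lemma~\ref{cuts}(ii), every edge crosses the same
number $N$ of pairs $\{A,A^*\}$ of complementary cuts, where $0<N<\infty$.

\begin{defn}
For neighbours $x,y$ of a vertex $v$, write $x\equiv_v y$ if some cut
contains $v$ but neither $x$ nor $y$. A walk $v_0,\dots,v_n$ is
\emph{legal} if $v_{i-1}\not\equiv_{v_i}v_{i+1}$ for $0<i<n$.
\end{defn}

Both notions are invariant under automorphisms. The next theorem does the
work that is done in \cite{Moller,Seifter,GM} by sorting the neighbours of
a vertex according to their direction in a structure tree. The words
``legal'' and ``gate'' are borrowed from the theory of train tracks
\cite{BH}.

\begin{thm}\label{gates}
\begin{enumerate}[(i)]
\item The relation $\equiv_v$ is an equivalence relation with at least two
classes, which we call the \emph{gates} at $v$.
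\item A legal walk crosses each cut at most once.
\item Every legal walk is a geodesic.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The relation is symmetric, and it is reflexive because $N>0$. If two
cuts both contain $v$ and both omit the same neighbour of $v$, their
intersection is a cut by Lemma~\ref{cuts}(iii). This gives transitivity. If
there were only one class, finitely many such intersections would give a
cut containing $v$ and none of its neighbours, contrary to
Lemma~\ref{cuts}(i).

(ii) Suppose not, and take a shortest legal walk $v_0,\dots,v_n$ that
crosses some cut $A$ twice. Replacing $A$ by $A^*$ if necessary, we have
$v_1,\dots,v_{n-1}\in A$ and $v_0,v_n\notin A$. Legality gives $n\ge3$. Let
$B$ be a cut crossed by the edge $v_1v_2$. By Lemma~\ref{cuts}(iii), one of
$A\cap B$ and $A\cap B^*$ is a cut. This cut contains exactly one of
$v_1,v_2$ and neither of $v_0,v_n$. So it is crossed twice by one of the
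shorter legal walks $v_0,v_1,v_2$ and $v_1,\dots,v_n$, a contradiction.

(iii) By (ii), a legal walk of length $n$ crosses $nN$ distinct pairs
$\{A,A^*\}$, once each. They all separate its first vertex from its last.
Any walk between these two vertices must cross them all, and so has at
least $n$ edges.
\end{proof}

The first assertion below corresponds to \cite[Lemma~2.4]{Seifter} and
\cite[Lemma~3.1]{GM}.

\begin{corol}\label{directed}
Let $D$ be a connected locally-finite digraph with more than one end whose
automorphism group is transitive on vertices, arcs and $2$-arcs.
\begin{enumerate}[(i)]
\item Every directed walk is legal, and hence is a geodesic.
\item If $D$ contains infinitely many disjoint directed rays, then it has
infinitely many ends.
\end{enumerate}
\end{corol}

\begin{proof}
(i) If one $2$-arc were illegal then all would be. Every in-neighbour of a
vertex would then share a gate with every out-neighbour, and there would be
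only one gate.

(ii) Take $\kappa+1$ disjoint directed rays. The first crosses infinitely
many cuts, each exactly once. By Lemma~\ref{cuts}(ii), only finitely many
cuts separate two of the initial vertices of the rays. So there is a cut
$A$ containing all these vertices such that the first ray eventually lies
in $A^*$. As $|\delta A|=\kappa$, one of the other rays stays in $A$. Thus
no end contains $\kappa+1$ disjoint directed rays.
\end{proof}

\section{Triangle-free connected-homogeneous digraphs}

We first describe the digraphs that occur. Call a digraph a \emph{tree of
pieces} if it is the union of a given family of subdigraphs, the
\emph{pieces}, and the incidence graph between vertices and pieces is a
tree.

Let $B$ be a connected bipartite graph whose side-preserving automorphisms
are transitive on edges, and direct its edges from one side to the other.
The digraph $DL(B)$ of \cite{CPW} is the tree of copies of $B$ in which
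each vertex lies in exactly two pieces, as a head in one and as a tail in
the other. The digraph $T(r)$ is the tree of directed triangles in which
each vertex lies in exactly $r$ pieces; equivalently, it is the Cayley
digraph of the free product of $r$ cyclic groups of order $3$. Each is
unique up to isomorphism, being built outwards from a single piece.

Finally, $J(r)$ has disjoint \emph{levels} $L_i$ ($i\in\mathbb Z$) of $r$
vertices each, and its arcs are all the pairs in the sets
$L_i\times L_{i+1}$. It has exactly two ends.

\begin{thm}\label{main}
Let $D$ be a connected, locally-finite, triangle-free $C$-homogeneous
digraph with more than one end.
\begin{enumerate}[(i)]
\item $D$ is highly arc-transitive.
\item $\mathcal A$ is not universal, and every reachability digraph is
bipartite and induced.
\item $\Delta(D)$ is an even cycle, a complete bipartite graph $K_{m,n}$,
the complement $CP_n$ of a perfect matching in $K_{n,n}$ $(n\ge3)$, or an
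infinite tree $T_{a,b}$ with degrees $a,b\ge2$ on its two sides.
\item Conversely, if $B$ is any graph in \textup{(iii)}, then $DL(B)$ is
connected, locally-finite, triangle-free and $C$-homogeneous, and
$\Delta(DL(B))\cong B$.
\item If $D$ has more than two ends, then $\desc(u)$ and $\anc(u)$ are
trees for every vertex $u$.
\end{enumerate}
\end{thm}

Let $D$ be as in the theorem. Since there are no triangles, every $2$-arc
is an induced path, so the automorphism group is transitive on $2$-arcs. By
Corollary~\ref{directed},
\begin{equation}\label{geo}
\text{every directed walk in $D$ is a geodesic.}\tag{$*$}
\end{equation}
In particular all $k$-arcs are induced paths, and part (i) follows. Parts
(ii) and (v) will come from the next three lemmas. A \emph{diamond} is a
pair of different $2$-arcs with the same first and last vertices.

\begin{lem}\label{diamond}
If $D$ contains a diamond, then $D\cong J(r)$ for some $r\ge2$.
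\end{lem}

\begin{proof}
By $C$-homogeneity, $r=|D^+(u)\cap D^-(w)|$ is the same for all $2$-arcs
$u\to x\to w$, and $\lambda=|D^+(x)\cap D^+(y)|$ is the same for all paths
$x\leftarrow u\to y$. By hypothesis $2\le r\le d^+$. Fix an arc $u\to x$
and count the arcs from $D^+(u)\setminus\{x\}$ to $D^+(x)$ in two ways:
\[
(d^+-1)\lambda=d^+(r-1).
\]
So $d^+-1$ divides $r-1$, whence $r=d^+$. Dually $r=d^-$. Therefore
$D^+(u)=D^-(w)$ for every $2$-arc $u\to x\to w$.

Take a two-way infinite directed walk $(x_i)$ and put
$L_i=D^+(x_{i-1})=D^-(x_{i+1})$. For $z\in L_i$, the $2$-arcs
$z\to x_{i+1}\to x_{i+2}$ and $x_{i-2}\to x_{i-1}\to z$ show that
$D^+(z)=L_{i+1}$ and $D^-(z)=L_{i-1}$. The sets $L_i$ cover $D$ by
connectedness, and they are disjoint by \eqref{geo}.
\end{proof}

Moving one vertex of a shortest cycle, as we do next, is a device used for
graphs in \cite{GMac} and \cite[Lemma~4.4]{GM}.

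\begin{lem}\label{small}
Suppose that some cycle of $D$ contains a $2$-arc. Then any two heads of a
reachability digraph have a common in-neighbour, and any two tails have a
common out-neighbour.
\end{lem}

\begin{proof}
This is clear for $J(r)$, so assume that $D$ has no diamond. Write
$y\approx y'$ if $y$ and $y'$ have a common in-neighbour. By duality it is
enough to show that $\approx$ is transitive.

Let $C$ be a shortest cycle containing a $2$-arc. It is induced, since a
chord would give a shorter cycle containing a $2$-arc with the same middle
vertex. It is not directed, by \eqref{geo}, so it contains a segment
$u\to v\to p_1\leftarrow p_2$. It has length at least $5$, for an arc
$u\to p_2$ would make a diamond and an arc $p_2\to u$ would contradict
\eqref{geo}. Let $p_3$ be the next vertex of $C$.

Put $H=C\setminus\{p_1,p_2\}$ and let $q\in D^+(v)$. Then $q\notin H$, and
$v$ is the only neighbour of $q$ in $H$, since another would give a shorter
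cycle through $u\to v\to q$. By Lemma~\ref{exchange}, some automorphism
fixes $H$ pointwise and maps $p_1$ to $q$. Let $q'$ be the image of $p_2$.
Then $q'\to q$, and $q'$ is joined to $p_3$ in the same direction as $p_2$
is.

\smallskip
\noindent\textbf{Case 1:} $p_2\to p_3$. Then $q\approx p_3$ for all
$q\in D^+(v)$. By $C$-homogeneity, every induced path of the form
$v\to p_1\leftarrow p_2\to p_3$ has this property. Now suppose that
\[
y_1\leftarrow x_1\to y_2\leftarrow x_2\to y_3 .
\]
If $x_1\to y_3$, then $y_1\approx y_3$. Otherwise $x_1,y_2,x_2,y_3$ is an
induced path, because there are no triangles and an arc $y_3\to x_1$ would
contradict \eqref{geo}. So again $y_1\approx y_3$.

\smallskip
\noindent\textbf{Case 2:} $p_3\to p_2$. Then $C$ has length at least $6$,
since an arc in either direction between $u$ and $p_3$ would contradict
\eqref{geo}. If $D^+(v)=D^+(p_2)$, then by $C$-homogeneity any two vertices
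with a common out-neighbour have the same out-neighbours, and $\approx$ is
transitive. Otherwise, as out-degrees are equal, we can choose
$q\in D^+(v)\setminus D^+(p_2)$. Then $q\ne p_1$ and $q'\ne p_2$, so
\[
p_3\to p_2\to p_1\leftarrow v\to q\leftarrow q'\leftarrow p_3
\]
is a $6$-cycle. It is therefore also a shortest cycle containing a $2$-arc,
and its first five vertices form a segment to which Case~1 applies.
\end{proof}

\begin{lem}\label{desc}
If $D$ has no diamond, then $\desc(u)$ and $\anc(u)$ are trees for every
vertex $u$.
\end{lem}

\begin{proof}
Let $R_j$ be induced by the vertices reached from $u$ by directed paths of
length at most $j$. If directed paths of length at most $j$ are determined
by their first and last vertices, then $R_j$ is a tree. Indeed, by
\eqref{geo}, any arc $z\to z'$ of $R_j$ is then the last arc of the unique
directed path from $u$ to $z'$. So it suffices to prove that every directed
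path is determined by its first and last vertices, a property which is
self-dual.

Suppose that $u,x_1,\dots,x_{k-1},w$ and $u,y_1,\dots,y_{k-1},w$ are
different directed paths, with $k$ as small as possible; their lengths
agree by \eqref{geo}. Then $k\ge3$, and $R_{k-1}$ is a tree. The two paths
form a cycle, so Lemma~\ref{small} applies. Since $d^+\ge2$, the vertex
$x_{k-2}$ has an out-neighbour $x'\ne x_{k-1}$. Both $x_{k-1}$ and $x'$ lie
in $R_{k-1}$, outside its subtree
\[
H=\{u,x_1,\dots,x_{k-2},y_1,\dots,y_{k-1}\},
\]
so $x_{k-2}$ is the only neighbour of either in $H$. By
Lemma~\ref{exchange}, an automorphism fixes $y_{k-1}$ and maps $x_{k-1}$ to
$x'$. Thus $x'$, like $x_{k-1}$, has a common out-neighbour with $y_{k-1}$.
By Lemma~\ref{small}, $x'$ and $x_{k-1}$ have a common out-neighbour. This
gives a diamond starting at $x_{k-2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)} and \textup{(v)}]
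Part (v) follows from Lemmas~\ref{diamond} and~\ref{desc}, since $J(r)$ has
two ends.

For (ii), let $\Delta$ be a reachability digraph, with set of tails $X$ and
set of heads $Y$. Let $x\in X$. We claim that \emph{neither $x$ nor any
in-neighbour of $x$ lies in $Y$}.

Suppose first that some cycle contains a $2$-arc, and that $y\in Y$ with
$y=x$ or $y\to x$. Choose an arc $x\to z$, so that $z\in Y$. By
Lemma~\ref{small}, $y$ and $z$ have a common in-neighbour $t$. There is
then a directed walk of length $2$ or $3$ from $t$ to its neighbour $z$,
contrary to \eqref{geo}.

Suppose next that no cycle contains a $2$-arc. Let $U$ be the union of the
components of $D-x$ that meet $D^+(x)$. Then $U$ contains no in-neighbour
of $x$. Consequently, if one out-neighbour of a vertex lies in $U$, they
all do. It follows that $Y\subseteq U$, and the claim is proved.

By the claim, $X\cap Y=\varnothing$ and no arc goes from $Y$ to $X$. Every
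arc with tail in $X$ or head in $Y$ belongs to $\Delta$ by definition. So
$\Delta$ is bipartite and induced. As $D$ contains a $2$-arc and $\Delta$
does not, $\mathcal A$ is not universal.
\end{proof}

\subsection*{The reachability digraphs}

A bipartite graph with sides $X$ and $Y$ is \emph{$C$-homogeneous
bipartite} if each side-preserving isomorphism between finite connected
induced subgraphs extends to a side-preserving automorphism.
Lemma~\ref{exchange} holds for these graphs too.

Every reachability digraph $\Delta$ of $D$ has this property. To see this,
we may assume that the two subgraphs contain an edge. Since $\Delta$ is
induced, the isomorphism extends to an automorphism of $D$. This takes an
arc of $\Delta$ to an arc of $\Delta$, and so preserves $\Delta$ and its
sides. Part (iii) of Theorem~\ref{main} therefore follows from the next
result, which is \cite[Theorem~4.6]{GM}. Paths on five vertices are used
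there to exclude one configuration; here they produce the whole division
into cases.

\begin{thm}\label{bipartite}
A connected locally-finite bipartite graph $B$ with at least one edge is
$C$-homogeneous bipartite if and only if it is listed in
Theorem~\textup{\ref{main}(iii)}.
\end{thm}

\begin{proof}
The listed graphs have the property. For $K_{m,n}$ this is clear. In
$T_{a,b}$ an isomorphism of subtrees can be extended outwards. In a cycle
it is determined by its effect on one edge. In $CP_n$ it induces a partial
permutation of the $n$ deleted edges, which extends to a full permutation.

Conversely, let $B$ be $C$-homogeneous bipartite. Name its sides so that
vertices in $X$ have degree $a$, vertices in $Y$ have degree $b$, and
$a\ge b$. If $B$ has no cycle, it is $K_{1,a}$ or $T_{a,b}$. Otherwise
$b\ge2$, and we may assume that $a\ge3$, since $a=2$ gives a cycle.

Any two vertices of $X$ at distance $2$ have the same number $m$ of common
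neighbours. Fix $x\in X$, let $S$ be its set of neighbours, and let $Z$ be
the set of vertices at distance $2$ from $x$. For $z\in Z$, let $S_z$ be
the set of neighbours of $z$ in $S$. The stabiliser of $x$ induces the
symmetric group on $S$, so every $m$-subset of $S$ occurs as some $S_z$. If
$S_z\ne S_{z'}$, choose $y\in S_z\setminus S_{z'}$ and
$y'\in S_{z'}\setminus S_z$. Then $z,y,x,y',z'$ is an induced path, and any
two such paths are equivalent under the stabiliser of $x$. Hence all pairs
of distinct $m$-subsets of $S$ have intersections of the same size. This
forces $m\in\{a,a-1,1\}$.

\smallskip
\noindent\textbf{Case 1:} $m=a$. Vertices of $X$ at distance $2$ have the
same neighbours, so $B$ is complete bipartite by connectedness.

\smallskip
\noindent\textbf{Case 2:} $m=a-1$. Counting edges between $S$ and $Z$ gives
$|Z|(a-1)=a(b-1)$. Since $|Z|\ge a$ and $b\le a$, we have $|Z|=a=b$, and the
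sets $S_z$ are distinct. Each $z\in Z$ has exactly one neighbour outside
$S$. Two vertices of $Z$ have $a-2\ge1$ common neighbours in $S$, hence
$a-1$ in all, so they have the same neighbour $y$ outside $S$. Thus
$Z\cup\{x\}$ and $S\cup\{y\}$ induce $CP_{a+1}$. This graph is already
$a$-regular, so it is all of $B$.

\smallskip
\noindent\textbf{Case 3:} $m=1$. Then $B$ has no $4$-cycle. Let $C$ be a
shortest cycle, with consecutive vertices $x,p_1,\dots,p_{g-1}$, and let
$q$ be a neighbour of $x$ outside $C$. It has no other neighbour on $C$, as
that would give a cycle of length at most $g/2+2<g$. By
Lemma~\ref{exchange}, an automorphism fixes $C\setminus\{p_1,p_2\}$
pointwise and maps $p_1$ to $q$. It maps $p_2$ to a common neighbour
$q'\notin C$ of $q$ and $p_3$. So $x,p_1,p_2,p_3,q',q$ form a cycle, and
$g=6$.

The vertex $p_3\in Y$ has neighbours $p_2,p_4,q'$, so $b\ge3$ and $p_5$ has
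a neighbour $t\ne x,p_4$. As there are no $4$-cycles, neither $p_4$ nor $t$
is adjacent to $p_1$ or $q$. Hence both lie outside the connected set
$H=\{x,p_1,p_2,q,q',p_5\}$, and $p_5$ is their only neighbour in it. So an
automorphism fixes $H$ pointwise and maps $p_4$ to $t$. It fixes $p_3$, the
only common neighbour of $p_2$ and $q'$. Therefore $p_3,p_4,p_5,t$ form a
$4$-cycle, and this case cannot occur.
\end{proof}

In a tree of pieces, each cycle lies in one piece, and a path between two
vertices of a piece stays in that piece. So for $B$ as in
Theorem~\ref{main}(iii), $DL(B)$ is triangle-free. It is plainly connected
and locally-finite, and its reachability digraphs are its pieces. The
following lemma completes part (iv), and with it the proof of
Theorem~\ref{main}. The argument is that of \cite[Theorem~4.7]{GM}.

\begin{lem}\label{glue}
The digraphs $DL(B)$, for $B$ in Theorem~\textup{\ref{main}(iii)}, and the
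digraphs $T(r)$ are $C$-homogeneous.
\end{lem}

\begin{proof}
Let $\varphi:U\to V$ be an isomorphism between finite connected induced
subdigraphs. A piece that meets $U$ or $V$ does so in a connected
subdigraph. Two arcs of $U$ with a common vertex lie in the same piece
exactly when they share a tail or a head (in $DL(B)$), or lie in a triangle
of $U$ (in $T(r)$), and likewise for $V$. Hence $\varphi$ induces a
bijection $P\mapsto P'$ between the pieces containing arcs of $U$ and those
containing arcs of $V$, with $\varphi(U\cap P)=V\cap P'$.

Extend each of these restrictions to an isomorphism $P\to P'$, using
Theorem~\ref{bipartite} or the rotations of a directed triangle. The
extensions fit together to an isomorphism, because the incidence graph is a
tree, so that two of the pieces $P$ can meet only in $U$, and two of the
pieces $P'$ only in $V$.

Now work outwards. At each vertex $z$ of the current domain, pair the
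unused pieces at $z$ with the unused pieces at its image, respecting the
roles of head and tail in the case of $DL(B)$. Map each piece to its
partner by an isomorphism that takes $z$ to its image. No conflicts arise,
again because the incidence graph is a tree. Repeating this step exhausts
both the domain and the range and gives an automorphism.
\end{proof}

\section{Connected-homogeneous digraphs with two ends}

\begin{thm}\label{twoends}
The connected locally-finite $C$-homogeneous digraphs with exactly two ends
are, up to isomorphism, the digraphs $J(r)$ with $r\ge1$.
\end{thm}

\begin{proof}
An isomorphism between connected induced subdigraphs of $J(r)$ shifts all
levels by the same amount. It therefore extends to a translation followed
by permutations of the individual levels. So $J(r)$ is $C$-homogeneous.

Conversely, let $D$ be such a digraph. For $r\ge2$ the digraph $T(r)$ has
infinitely many ends, so $D$ is triangle-free by Theorem~\ref{triangles},
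whose proof does not use this section. If $D$ has a diamond, apply
Lemma~\ref{diamond}. Otherwise $\desc(u)$ is a tree by Lemma~\ref{desc}. If
$d^+\ge2$, this tree contains infinitely many disjoint directed rays,
contrary to Corollary~\ref{directed}(ii). So $d^+=1$, dually $d^-=1$, and
$D\cong J(1)$.
\end{proof}

\section{Connected-homogeneous digraphs containing a triangle}

\begin{thm}\label{triangles}
The connected locally-finite $C$-homogeneous digraphs that have more than
one end and contain a triangle are, up to isomorphism, the digraphs $T(r)$
with $r\ge2$.
\end{thm}

These digraphs are $C$-homogeneous by Lemma~\ref{glue}, and they clearly
have the other properties. For the converse, let $D$ be any digraph with
the properties in the theorem. Its underlying graph is edge-transitive, so
Theorem~\ref{gates} applies. As in \cite[Section~7]{GM}, the first step is
to divide each neighbourhood into cliques.

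\begin{lem}\label{cliques}
Every gate at a vertex $v$ meets both $D^+(v)$ and $D^-(v)$. Two distinct
neighbours of $v$ are adjacent if and only if they lie in the same gate.
\end{lem}

\begin{proof}
If $x$ and $y$ are adjacent neighbours of $v$, then $x,v,y$ is not a
geodesic, so $x\equiv_v y$. Every triangle contains a $2$-arc, so by
vertex-transitivity some gate at $v$ meets both $D^+(v)$ and $D^-(v)$. The
stabiliser of $v$ is transitive on each of these sets, so every gate meets
both.

Suppose that $x$ and $y$ are distinct non-adjacent vertices in one gate.
Choose $y'$ in another gate, joined to $v$ in the same direction as $y$.
Then $y'$ is not adjacent to $x$. By Lemma~\ref{exchange}, an automorphism
fixes $v$ and $x$ and maps $y$ to $y'$. This is impossible, since it must
preserve the gate containing $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangles}]
By Lemma~\ref{cliques}, the maximal cliques containing $v$ are the sets
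formed by $v$ and one gate at $v$. In particular, each arc lies in exactly
one maximal clique. A cycle $v_1,K_1,\dots,v_n,K_n$ in the incidence graph
of vertices and maximal cliques would give a closed legal walk
$v_1,\dots,v_n,v_1$, contrary to Theorem~\ref{gates}(iii). So $D$ is a tree
of pieces whose pieces are the maximal cliques, with the same number
$r\ge2$ at each vertex. It remains to show that each maximal clique $K$ is
a directed triangle.

Let $G$ be the permutation group induced on $K$ by its setwise stabiliser.
Any automorphism taking an arc of $K$ to an arc of $K$ preserves $K$. Every
vertex of $K$ is the tail of an arc of $K$, so $G$ is transitive, and all
vertices have the same out-degree in $K$. An involution in $G$ would
reverse an arc. Thus $|G|$ is odd, and every orbit of a subgroup of $G$ has
odd size.

For an arc $u\to v$ of $K$, put
\[
S=K\cap D^+(v),\qquad S^+=S\cap D^+(u),\qquad S^-=S\cap D^-(u).
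\]
By Lemma~\ref{exchange}, $S$ is an orbit of the stabiliser $G_v$, and each
of $S^+$ and $S^-$ is empty or an orbit of $G_u\cap G_v$. Since
$|S|=|S^+|+|S^-|$ is odd, one of $S^+$ and $S^-$ is empty. If $S^-$ were
empty, $u$ would have an arc to every vertex of $S\cup\{v\}$, and so would
have larger out-degree in $K$ than $v$. Hence $S^+$ is empty.

As the arc $u\to v$ was arbitrary, every triangle in $K$ is directed. So no
vertex has two out-neighbours or two in-neighbours in $K$, and by
Lemma~\ref{cliques} it has one of each. Therefore $K$ is a directed
triangle and $D\cong T(r)$.
\end{proof}

\end{document}
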